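\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\ve}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title[A short derivation of the coupled KPZ-Burgers equation]
{A short derivation of the coupled KPZ-Burgers equation for multi-species zero-range processes}
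\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardin, Funaki and Sethuraman proved that the stationary density fluctuations of a weakly asymmetric multi-species zero-range process converge to the energy solution of a coupled KPZ-Burgers equation, at densities where all characteristic speeds agree. We give a short proof. The nonlinear part of the current is written as a divergence with respect to the one-site invariant measure, and one summation by parts then produces the quadratic term. No equivalence of ensembles, local limit theorem or multiscale argument is needed, and the spectral gap hypothesis is used for a single box.
\end{abstract}

\maketitle

\noindent{\it Keywords:} zero-range, multi-species, fluctuation, coupled KPZ, Boltzmann-Gibbs principle, Stein kernel.

\smallskip
\noindent{\it Mathematics Subject Classification:} 60K35, 82C22, 60H15, 60F17.

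\section{Introduction}

This article gives a new proof of the main theorem of Bernardin, Funaki and Sethuraman \cite[Theorem 3.4]{BFS}. That theorem concerns $n$ species of zero-range particles on a ring of $N$ sites, with asymmetry of order $N^{-1/2}$, started in equilibrium. If all characteristic speeds coincide, the fluctuation fields, followed at the common speed, converge to the energy solution of a system of Burgers equations.

The difficult step is the second-order Boltzmann-Gibbs principle, which replaces the microscopic current by a quadratic function of the fields. The proof in \cite{BFS} extends the method of \cite{GJ,GJS}. It requires an inverse spectral gap of order $\ell^2$ on boxes of every size $\ell$, a second-order equivalence of ensembles obtained by expanding a local limit theorem, and an iteration over dyadic scales. Spectral gaps and equivalence of ensembles are also the tools of the recent papers \cite{DS,Ga}. Proofs without them are known when the current is an explicit polynomial \cite{GJSi,GPS,BM} or reduces to one in the scaling limit \cite{JM}. The shortest we know is that of Butelmann and Moreno Flores \cite{BM} for coupled Sasamoto-Spohn models. These proofs start from a product of variables that can be integrated by parts, and a general zero-range rate does not come in that form.

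Our result, Theorem \ref{main}, is the theorem of \cite{BFS} under a weaker hypothesis: the inverse spectral gap need only have a finite second moment on one box. The proof uses none of the three ingredients listed above. The new step is to represent the current by a discrete \emph{Stein kernel}. After that, a general rate is as easy to treat as a quadratic polynomial.

Several ideas are borrowed. The construction of Stein kernels from a Poincar\'e inequality by Hilbert space duality is due to Courtade, Fathi and Pananjady \cite{CFP}, in a continuous setting. The telescoping in Lemma \ref{move} is a form of the one-block step of \cite{GJSi,GPS,JM,BM}. Lemma \ref{KV} is the Kipnis-Varadhan inequality \cite{KV,CLO}, and the density argument in Lemma \ref{project} is in the spirit of Brox and Rost \cite{BR}. The passage from a Boltzmann-Gibbs principle to energy solutions follows \cite{GJ,GuJ,GJS}. As in \cite{BFS}, uniqueness of energy solutions is quoted from the SPDE literature. Apart from this, we cite only standard limit theorems for processes, and no lemma of \cite{BFS} is used.

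Sections \ref{model} and \ref{results} contain the model and the results. Section \ref{proofs} deduces the theorem from the Boltzmann-Gibbs principle, which is proved in Section \ref{BGproof}. Section \ref{tri} checks the trilinear condition needed for uniqueness.

\section*{Notation}

Let $\T=\R/\Z$, $\T_N=\Z/N\Z$ and $\D(\T)=C^\infty(\T)$. The unit vectors of $\Z^n$ are $\be_1,\dots,\be_n$, and $|\bk|=k^1+\dots+k^n$ for $\bk\in\Z_+^n$. The letters $i,j,l$ denote species. For a function $f$ on $\Z_+^n$ and a configuration $\alpha$, we abbreviate $f(\alpha(x))$ to $f(x)$. The symbols $E$ and $\|\cdot\|$ denote the expectation and the $L^2$ norm under the equilibrium measure, and $\E$ is the expectation for processes. Constants $C$ may depend on the model and on test functions, but not on $N$, $\ell$ or $\ve$.

\subsection{Summary of the derivation}

Let $D_{j,x}$ be the difference operator that adds a particle of species $j$ at $x$, and let $D_{j,x}^*$ be its adjoint in equilibrium. Let $V$ be a jump rate minus its affine part. We show that
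\[
V(x)=\sum_j D^*_{j,x}\,\tau_j(x)
\]
for some centered, square integrable one-site functions $\tau_j$. The Dirichlet form of the process controls the differences $D_{j,x+1}-D_{j,x}$. Inside time integrals we may therefore replace $D^*_{j,x}$ by the average of $D^*_{j,y}$ over the sites $y\neq x$ within distance $\ve N$, with a mean square error of order $\ve$. For $y\ne x$,
\[
D^*_{j,y}\,\tau_j(x)=\tau_j(x)\,\gamma_j(y),
\]
where $\gamma_j$ is the centered and normalized jump rate. The current has thus become a product of two fluctuation fields. The same identity, applied on a shorter scale, projects each factor on the conserved densities.

\section{Model}\label{model}

A configuration is $\alpha=(\alpha(x))_{x\in\T_N}$ with $\alpha(x)\in\Z_+^n$. Write $\alpha^{x,y;i}$ for the result of moving a particle of species $i$ from $x$ to $y$. Fix $c\in\R$, take $N>4c^2$ and put $p(\pm1)=\frac12\pm cN^{-1/2}$. The generator, in diffusive time, is
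\[
L_Nf(\alpha)=N^2\sum_{x\in\T_N}\sum_{i=1}^n\sum_{\sigma=\pm1}p(\sigma)\,g_i(\alpha(x))\{f(\alpha^{x,x+\sigma;i})-f(\alpha)\}.
\]
The rates $g_i:\Z_+^n\to[0,\infty)$ satisfy:
\begin{itemize}
\item[(ND)] $g_i(\bk)=0$ if $k^i=0$, and $\inf\{g_i(\bk):k^i>0\}>0$;
\item[(LG)] $\sup_{\bk}|g_i(\bk+\be_j)-g_i(\bk)|<\infty$ for all $i,j$.
\end{itemize}

\subsection{Invariant measures and compatibility condition}

We assume
\begin{itemize}
\item[(INV)] $g_i(\bk)g_j(\bk-\be_i)=g_j(\bk)g_i(\bk-\be_j)$ whenever $i\ne j$ and $k^i,k^j\ge1$.
\end{itemize}
Then $g!(\mathbf 0)=1$ and $g!(\bk)=g_i(\bk)\,g!(\bk-\be_i)$, for $k^i\geq1$, define a function $g!$. We also assume
\begin{itemize}
\item[(ORI)] $\liminf_{|\bk|\to\infty}g!(\bk)^{1/|\bk|}>0$.
\end{itemize}
For $\varphi\in(0,\infty)^n$ in the interior of the domain of $Z_\varphi=\sum_\bk\varphi^{\bk}/g!(\bk)$, consider the probability $\varphi^\bk/(Z_\varphi\, g!(\bk))$ on $\Z_+^n$. It has full support and an exponential moment, so its covariance matrix is invertible and its mean $\ba$ is a smooth local coordinate. Call this probability $\nu_\ba$, and let $\tilde g_i(\ba)$ be the mean of $g_i$ under $\nu_\ba$.

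Fix one such density $\ba_0$, with fugacity $\varphi$, measure $\nu=\nu_{\ba_0}$ and covariance matrix $\Gamma$. Put $\xi^j(\bk)=k^j-a_0^j$. The equilibrium measure is $\nu^{\otimes\T_N}$. Since $g_j(\bk+\be_j)\nu(\bk+\be_j)=\varphi^j\nu(\bk)$,
\begin{equation}\label{ibp}
E[g_j\,\phi]=\varphi^jE[\phi(\cdot+\be_j)]
\end{equation}
for $\phi$ of polynomial growth. In particular $\tilde g_j(\ba_0)=\varphi^j$. Define
\[
D_j\phi=\phi(\cdot+\be_j)-\phi,\qquad
D_j^*w=\frac{g_j}{\varphi^j}\,w(\cdot-\be_j)-w,\qquad
\gamma_j=D_j^*1=\frac{g_j}{\varphi^j}-1,
\]
where $g_j\,w(\cdot-\be_j)$ is zero when $k^j=0$. By \eqref{ibp}, $E[\phi\,D_j^*w]=E[w\,D_j\phi]$ if one of $\phi,w$ has finite support.

\subsection{Markov process}

Let $D_{j,x}$ and $D^*_{j,x}$ be these operators acting on the variable $\alpha(x)$, and set
\[
\nabla_{j,x}=D_{j,x+1}-D_{j,x},\qquad \nabla^*_{j,x}=D^*_{j,x+1}-D^*_{j,x}.
\]
By \eqref{ibp}, the adjoint $L_N^*$ is the generator obtained by changing $c$ to $-c$. Hence $\nu^{\otimes\T_N}$ is invariant. Let $\alpha_t$ be the stationary process. Its time reversal $\hat\alpha_t=\alpha_{(T-t)-}$ is the stationary process with parameter $-c$. The symmetric part $S_N=(L_N+L_N^*)/2$ and its Dirichlet form are
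\begin{equation}\label{S}
S_N=-\frac{N^2}2\sum_{j,z}\varphi^j\,\nabla^*_{j,z}\nabla_{j,z},\qquad
\En(\psi)=\frac{N^2}2\sum_{j,z}\varphi^j\|\nabla_{j,z}\psi\|^2 .
\end{equation}

\subsection{Spectral gap}

Let $\Lambda_\ell=\{-\ell,\dots,\ell\}$ and $\Sigma_\ell=\sum_{x\in\Lambda_\ell}\alpha(x)$. Let $W(\bk,\ell)$ be the inverse spectral gap of the symmetric dynamics on $\Lambda_\ell$ with particle numbers $\bk$. It is the best constant in
\[
\operatorname{Var}(f\mid\Sigma_\ell=\bk)\le W(\bk,\ell)\,\En_{\bk,\ell}(f),
\]
where $f$ depends on the sites of $\Lambda_\ell$ and
\[
\En_{\bk,\ell}(f)=\frac14\sum_{i}\sum_{\substack{x,y\in\Lambda_\ell\\|x-y|=1}}
E\big[g_i(x)\{f(\alpha^{x,y;i})-f(\alpha)\}^2\,\big|\,\Sigma_\ell=\bk\big].
\]
Averaging over $\bk$ and using \eqref{ibp} gives
\begin{equation}\label{avg}
E[\En_{\Sigma_\ell,\ell}(f)]=\frac12\sum_j\sum_{z=-\ell}^{\ell-1}\varphi^j\|\nabla_{j,z}f\|^2 .
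\end{equation}
Hypothesis (SG) of \cite{BFS} is that $E[W(\Sigma_\ell,\ell)^2]\le C\ell^4$ for all $\ell\ge2$. We assume only
\begin{itemize}
\item[(SG$_0$)] $E[W(\Sigma_\ell,\ell)^2]<\infty$ for some $\ell\ge1$.
\end{itemize}

\section{Results}\label{results}

The frame condition on the density is
\begin{itemize}
\item[(FC)] there is $\lambda\in\R$ such that $\partial_{a^j}\tilde g_i(\ba_0)=\lambda\delta_{ij}$ for all $i,j$.
\end{itemize}
Put $\kappa^i_{jl}=\partial_{a^j}\partial_{a^l}\tilde g_i(\ba_0)$. For $H\in\D(\T)$, the fluctuation field is
\begin{equation}\label{field}
\Y^{i,N}_t(H)=\frac1{\sqrt N}\sum_{x\in\T_N}H(x_t)\,\xi^i(\alpha_t(x)),\qquad
x_t=\frac xN-2c\lambda\sqrt N\,t-\theta_N .
\end{equation}
The field of \cite{BFS} has $\theta_N=0$. We allow any deterministic $\theta_N\in\T$, because time reversal changes it. All estimates below are uniform in $\theta_N$.

The limit equation is
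\begin{equation}\label{SBE}
\partial_t\Y^i=\frac\lambda2\,\partial_u^2\Y^i-c\sum_{j,l}\kappa^i_{jl}\,\partial_u(\Y^j\Y^l)+\sqrt{\varphi^i}\,\partial_u\dot{\mathcal W}^i,\qquad 1\le i\le n,
\end{equation}
with independent space-time white noises $\dot{\mathcal W}^i$. Its meaning is given by the next definition, which is \cite[Definition 3.1]{BFS}. (The formal equation is displayed there with the opposite sign of $c$. Our sign is the one that agrees with the definition.)

Let $\iota_\ve=(2\ve)^{-1}1_{[-\ve,\ve]}$. Call a family of nonnegative functions $G_\ve\in\D(\T)$ \emph{admissible} if
\[
\|G_\ve\|^2_{L^2(\T)}\le\ve^{-1},\qquad
\delta_\ve:=\ve^{-1}\|G_\ve-\iota_\ve\|^2_{L^2(\T)}\longrightarrow0\quad\text{as }\ve\downarrow0 .
\]
For a path $\Y$ in $\D'(\T)^n$, set
\[
\A^{i,\ve}_t(H;\Y)=\sum_{j,l}\kappa^i_{jl}\int_0^t\!\!\int_\T H'(u)\,\Y^j_s(G_\ve(\cdot-u))\,\Y^l_s(G_\ve(\cdot-u))\,du\,ds .
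\]

\begin{defn}\label{energy}
A process $\Y$ with paths in $C([0,T],\D'(\T)^n)$ is a \emph{stationary energy solution} of \eqref{SBE} if the following conditions hold.
\begin{itemize}
\item[(i)] Each $\Y_t$ is centered Gaussian, with $\E[\Y^i_t(H)\Y^j_t(G)]=\Gamma_{ij}\int_\T HG$.
\item[(ii)] There is a process $\A$ with paths in $C([0,T],\D'(\T)^n)$ such that each $\A^i(H)$ has zero quadratic variation and, for every admissible family,
\[
\lim_{\ve\downarrow0}\E\Big[\sup_{t\le T}\big(\A^{i,\ve}_t(H;\Y)-\A^i_t(H)\big)^2\Big]=0 .
\]
\item[(iii)] The processes
\[
\M^i_t(H)=\Y^i_t(H)-\Y^i_0(H)-\frac\lambda2\int_0^t\Y^i_s(H'')\,ds-c\A^i_t(H)
\]
are continuous martingales in the filtration of $\Y$, with quadratic variations $\varphi^it\int_\T(H')^2$, and $\M^1,\dots,\M^n$ are independent.
\item[(iv)] Item (iii) also holds with $\Y$, $\A$, $c$ replaced by $\Y_{T-\cdot}$, $\A_T-\A_{T-\cdot}$, $-c$.
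\end{itemize}
\end{defn}

We quote the same uniqueness theorem as \cite{BFS}.

\begin{theorem}[\cite{GP,GPP}]\label{unique}
Suppose that $\lambda>0$, that $\Gamma=\operatorname{diag}(\chi_1,\dots,\chi_n)$ with $\chi_i=\varphi^i/\lambda$, and that $\kappa^i_{jl}\sqrt{\chi_j\chi_l/\chi_i}$ is symmetric in $i,j,l$. Then any two stationary energy solutions of \eqref{SBE} have the same law.
\end{theorem}

The symmetry is the trilinear condition of \cite{FH} for the normalized fields $\Y^i/\sqrt{\chi_i}$. The theorem is due to Gubinelli and Perkowski \cite[Remark 4.13 and Section 5.1]{GP}, who write it for fields of spatial average zero. The Hilbert space version in \cite{GPP} (Theorem 2.20 and the uniqueness theorem there, for the spaces $H^1(\T)^n\subset L^2(\T)^n$) includes the conserved averages. We use it only to pass from subsequences to the full sequence.

\begin{theorem}\label{main}
Assume {\rm(ND), (LG), (INV), (ORI), (SG$_0$)} and {\rm(FC)}, and fix $T>0$. Then $\Y^N$ converges in law, in the uniform topology on $D([0,T],\D'(\T)^n)$, to the unique stationary energy solution of \eqref{SBE}.
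\end{theorem}

Hypothesis (SG$_0$) enters only in Lemma \ref{stein}. Remark \ref{rates} gives an explicit condition on the rates that can replace it.

\section{Proofs}\label{proofs}

\subsection{Stochastic differentials}

The nonlinear part of the rate is the one-site function
\[
V_i=g_i-\varphi^i-\lambda\xi^i .
\]
We first compute its moments. For small $\eta\in\R^n$, the probability proportional to $e^{\eta\cdot\xi}\nu$ is $\nu_\ba$ with $\ba=\ba_0+\Gamma\eta+O(|\eta|^2)$. So (FC) gives
\[
E[V_i\,e^{\eta\cdot\xi}]=\tfrac12\sum_{j,l}\kappa^i_{jl}(\Gamma\eta)_j(\Gamma\eta)_l+O(|\eta|^3).
\]
The linear term shows that $E[V_i\xi^j]=0$. By \eqref{ibp}, this reads $\varphi^i\delta_{ij}=\lambda\Gamma_{ij}$. Hence $\lambda>0$ and $\Gamma$ is diagonal, with entries $\chi_i=\varphi^i/\lambda$. Altogether,
\begin{equation}\label{moments}
E[V_i]=0,\qquad E[V_i\xi^j]=0,\qquad E[V_i\xi^j\xi^l]=\chi_j\chi_l\,\kappa^i_{jl}.
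\end{equation}

For $H\in\D(\T)$, let
\[
H'_N(u)=\tfrac N2\{H(u+\tfrac1N)-H(u-\tfrac1N)\},\quad
H''_N(u)=N^2\{H(u+\tfrac1N)+H(u-\tfrac1N)-2H(u)\}.
\]
These differ from $H'$ and $H''$ by $O(N^{-2})$, and they sum to zero over the lattice. Therefore
\[
(\partial_s+L_N)\Y^{i,N}_s(H)=\sum_x\Big\{\frac{H''_N(x_s)}{2\sqrt N}+2cH'_N(x_s)\Big\}(g_i(x)-\varphi^i)-2c\lambda\sum_xH'(x_s)\xi^i(x).
\]
Substitute $g_i-\varphi^i=\lambda\xi^i+V_i$ and define
\[
\B^{i,N}_t(H)=2\int_0^t\sum_xH'(x_s)\,V_i(\alpha_s(x))\,ds .
\]
Dynkin's formula becomes
\begin{equation}\label{dynkin}
\Y^{i,N}_t(H)=\Y^{i,N}_0(H)+\frac\lambda2\int_0^t\Y^{i,N}_s(H'')\,ds+c\B^{i,N}_t(H)+\M^{i,N}_t(H)+\K^{i,N}_t(H).
\end{equation}
Here $\K^{i,N}(H)$ is $\B^{i,N}(H')/(4\sqrt N)$ plus the time integral of a term whose $L^2$ norm is $O(N^{-3/2})$. The martingales $\M^{i,N}(H)$ have jumps of size $O(N^{-3/2})$ and brackets
\begin{equation}\label{bracket}
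\langle\M^{i,N}(H),\M^{j,N}(G)\rangle_t=\delta_{ij}\int_0^t\frac1N\sum_x\{H'(x_s)G'(x_s)+O(N^{-1})\}\,g_i(\alpha_s(x))\,ds .
\end{equation}

\subsection{Boltzmann-Gibbs principle}

\begin{theorem}\label{BG}
For $H\in\D(\T)$ there is a constant $C=C(H,T)$ with the following properties.
\begin{itemize}
\item[(a)] For $0\le s\le t\le T$, $\ \E[(\B^{i,N}_t(H)-\B^{i,N}_s(H))^2]\le C(t-s)^{3/2}$.
\item[(b)] For every admissible family and $0<\ve<1/4$,
\[
\limsup_{N\to\infty}\E\Big[\sup_{t\le T}\big(\B^{i,N}_t(H)-\A^{i,\ve}_t(H;\Y^N)\big)^2\Big]\le C(\ve+\delta_\ve).
\]
\end{itemize}
\end{theorem}

The proof is in Section \ref{BGproof}.

\subsection{Tightness}

\begin{prop}\label{tight}
The sequence $(\Y^N,\B^N)$ is tight, and its limit points have continuous paths. The terms $\K^{i,N}(H)$ tend to zero in probability, uniformly on $[0,T]$. Any finite family of the $\M^{i,N}(H)$ converges in law to a Brownian motion with covariances $\delta_{ij}\varphi^it\int_\T H'G'$.
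\end{prop}

\begin{proof}
By stationarity and independence of the sites, \eqref{bracket} converges in $L^2$ to $\delta_{ij}\varphi^it\int_\T H'G'$. Martingales whose jumps vanish uniformly and whose brackets converge to a linear function of time converge to the corresponding Brownian motion \cite[Theorem 7.1.4]{EK}. This proves the last assertion.

Theorem \ref{BG}(a) and Kolmogorov's criterion show that $\B^{i,N}(H)$ is tight in $C[0,T]$. Applied to $H'$, this gives the assertion about $\K^{i,N}(H)$. Since $\Y^{i,N}_s(H)$ is bounded in $L^2$ for each $H$, the initial value in \eqref{dynkin} is tight, and the integral has mean square increments at most $C(t-s)^2$. Thus each $\Y^{i,N}(H)$ is tight, with continuous limit points. By Mitoma's theorem \cite{Mi}, tightness for each test function implies tightness of the $\D'(\T)^n$-valued processes.
\end{proof}

\subsection{Identification of limit points}

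\begin{prop}\label{identify}
If $(\Y,\B)$ is a limit point of $(\Y^N,\B^N)$, then $\Y$ satisfies {\rm(i)--(iii)} of Definition \ref{energy}, with $\A=\B$.
\end{prop}

\begin{proof}
Item (i) is the central limit theorem for independent variables.

For fixed $\ve$, expand $G_\ve$ in a Fourier series. This writes $\A^{i,\ve}(H;\Y^N)$ as a series, with summable coefficients, of time integrals of products of two Fourier coefficients of $\Y^N_s$. The Fourier coefficients are uniformly bounded in $L^2$. Hence $\A^{i,\ve}(H;\Y^N)$ converges to $\A^{i,\ve}(H;\Y)$, jointly with $(\Y^N,\B^N)$. By Fatou's lemma, both bounds of Theorem \ref{BG} hold for $(\Y,\B)$. Bound (b) gives the limit in (ii) with $\A=\B$. Bound (a) shows that the sum of the squared increments of $\B^i(H)$ along a partition of mesh $h$ has mean $O(\sqrt h)$. This proves (ii).

By \eqref{dynkin}, the process $\M$ in (iii) is the limit of $\M^N$, jointly with $\Y^N$. Proposition \ref{tight} identifies its law, and so gives the quadratic variations and the independence. By (ii), $\M$ is adapted to the completed filtration of $\Y$. Finally, $\M^{i,N}_t(H)$ is bounded in $L^2$ by \eqref{bracket}, so the martingale property passes to the limit.
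\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $(\Y,\B)$ be a limit point. The process $\Y^N_{(T-t)-}$ is the field \eqref{field} of the reversed process $\hat\alpha$, with parameter $-c$ and offset $\theta_N+2c\lambda\sqrt N\,T$. Propositions \ref{tight} and \ref{identify} therefore apply to it. They show that $\Y_{T-\cdot}$ satisfies (iii) with $-c$ and with the nonlinear term
\[
\lim_{\ve\downarrow0}\A^{i,\ve}_t(H;\Y_{T-\cdot})
=\lim_{\ve\downarrow0}\big\{\A^{i,\ve}_T(H;\Y)-\A^{i,\ve}_{T-t}(H;\Y)\big\}=\A^i_T(H)-\A^i_{T-t}(H).
\]
This is (iv), so every limit point $\Y$ is a stationary energy solution. By Proposition \ref{trilinear} below, Theorem \ref{unique} applies, and the whole sequence converges. As the limit is continuous, convergence in the Skorokhod topology is convergence in the uniform topology. \qed

\section{Proof of Theorem \ref{BG}: Boltzmann-Gibbs principle}\label{BGproof}

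Fix the species $i$, and write $V=V_i$ and $\kappa_{jl}=\kappa^i_{jl}$.

\subsection{The current as a divergence}

\begin{lem}\label{stein}
There are centered functions $\tau_1,\dots,\tau_n\in L^2(\nu)$ such that
\begin{equation}\label{div}
V=\sum_jD_j^*\tau_j,\qquad
E[\tau_j\xi^l]+E[\tau_l\xi^j]=\chi_j\chi_l\,\kappa_{jl}.
\end{equation}
\end{lem}

\begin{proof}
Take $\ell$ as in (SG$_0$), and write $\Sigma=\Sigma_\ell$ and $W=W(\Sigma,\ell)$. Let $\phi$ be a finitely supported function on $\Z_+^n$, and put
\[
\Psi=\phi(\alpha(0))-\phi(\alpha(1)),\qquad \Theta=V(\alpha(0))-V(\alpha(1)).
\]
The sites are exchangeable, so $E[\Psi\mid\Sigma]=0$. Hence $E[\Psi^2\mid\Sigma]\le W\En_{\Sigma,\ell}(\Psi)$. Two applications of the Schwarz inequality, followed by \eqref{avg}, give
\[
2|E[V\phi]|=|E[\Theta\Psi]|\le E[W\Theta^2]^{1/2}\,E[\En_{\Sigma,\ell}(\Psi)]^{1/2}\le C\Big(\sum_j\|D_j\phi\|^2\Big)^{1/2}.
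\]
Here $E[W\Theta^2]$ is finite because $W\in L^2$ and $V$ grows at most linearly.

Thus $(D_1\phi,\dots,D_n\phi)\mapsto E[V\phi]$ is a bounded linear functional on a subspace of $L^2(\nu)^n$. By the Riesz theorem, there are $\tau_j\in L^2(\nu)$ with
\begin{equation}\label{weak}
E[V\phi]=\sum_jE[\tau_j\,D_j\phi].
\end{equation}
Taking indicators of points for $\phi$ gives the first identity in \eqref{div}. By truncation and dominated convergence, \eqref{weak} extends to polynomials. Now use \eqref{moments}. The choice $\phi=\xi^j$ gives $E[\tau_j]=0$, and then $\phi=\xi^j\xi^l$ gives the second identity.
\end{proof}

\subsection{Summation by parts}

For a function $F_s(\alpha)$ of time and configuration, set
\[
\tn{F}_T=\E\Big[\sup_{t\le T}\Big(\int_0^tF_s(\alpha_s)\,ds\Big)^2\Big]^{1/2}.
\]
By stationarity, $\tn F_T\le T\sup_s\|F_s\|$. Static norms will be estimated as follows. If $f_1,\dots,f_d\in L^2(\nu)$ are centered and $b$ is deterministic, then
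\begin{equation}\label{static}
\Big\|\sum_{y_1,\dots,y_d\text{ distinct}}b(y_1,\dots,y_d)\,f_1(y_1)\cdots f_d(y_d)\Big\|^2\le d!\,\|f_1\|^2\cdots\|f_d\|^2\sum b^2 .
\end{equation}
Indeed, terms with different sets $\{y_1,\dots,y_d\}$ are orthogonal. The only dynamical estimate we need is the Kipnis-Varadhan inequality, in the following form.

\begin{lem}\label{KV}
Let $F_s=\sum_{j,z}\nabla^*_{j,z}U_{j,z,s}$, where $U_{j,z,s}(\alpha)$ is $C^1$ in $s$ for each $\alpha$. Then, with $C$ depending only on $\varphi$,
\[
\tn F_T^2\le\frac C{N^2}\int_0^T\sum_{j,z}\|U_{j,z,s}\|^2\,ds .
\]
\end{lem}

\begin{proof}
Let $\Omega_m$ be the finite set of configurations with at most $m$ particles. The operator $S_N$ is symmetric on the space of functions supported in $\Omega_m$. By \eqref{S}, a function in its kernel is annihilated by every $\nabla_{j,z}$, and so is orthogonal to $F_s$. Therefore $F_s1_{\Omega_m}=-S_N\psi_s$ for some $\psi_s$ in this space, $C^1$ in $s$. From $\En(\psi_s)=\sum_{j,z}E[U_{j,z,s}\nabla_{j,z}\psi_s]$ and the Schwarz inequality,
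\[
\En(\psi_s)\le CN^{-2}\sum_{j,z}\|U_{j,z,s}\|^2 .
\]
Let $M$ and $\hat M$ be the Dynkin martingales of $\psi_t(\alpha_t)$ and $\psi_{T-t}(\hat\alpha_t)$. At time $T$, each has second moment $2\int_0^T\En(\psi_s)\,ds$. When they are added, the boundary terms and the time derivatives cancel: except at jump times,
\[
M_t+\hat M_T-\hat M_{T-t}=-2\int_0^tS_N\psi_s(\alpha_s)\,ds=2\,1_{\Omega_m}(\alpha_0)\int_0^tF_s(\alpha_s)\,ds .
\]
Apply Doob's inequality and let $m\to\infty$.
\end{proof}

For $1\le\ell<N/2$ and a probability $\rho$ on $\{r\in\Z:1\le|r|\le\ell\}$, write
\[
\gamma_j^\rho(x)=\sum_r\rho(r)\,\gamma_j(x+r).
\]

\begin{lem}\label{move}
Let $w$ be a function on $\Z_+^n$. For each $x$, let $F_x$ be a function of the configuration that does not depend on the sites within distance $\ell$ of $x$. Then
\[
\sum_xF_x\big\{(D_j^*w)(x)-w(x)\gamma_j^\rho(x)\big\}=\sum_z\nabla^*_{j,z}U_z,\qquad
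U_z=\sum_{|r|\le\ell}q(r)\,F_{z-r}\,w(z-r),
\]
where the numbers $q(r)\in[-1,1]$ depend only on $\rho$.
\end{lem}

\begin{proof}
Let $q(r)=-\sum_{r'>r}\rho(r')$ for $r\ge0$, and $q(r)=\sum_{r'\le r}\rho(r')$ for $r<0$. By telescoping,
\[
D^*_{j,x}-\sum_r\rho(r)D^*_{j,x+r}=\sum_{|r|\le\ell}q(r)\,\nabla^*_{j,x+r}.
\]
Apply both sides to $F_xw(x)$ and sum over $x$. On the left, $D^*_{j,x}$ acts only on $w$. For $1\le|r|\le\ell$, the function does not depend on the site $x+r$, so $D^*_{j,x+r}$ multiplies it by $\gamma_j(x+r)$.
\end{proof}

\subsection{Projection on the densities}

For a continuous function $K$ on $\T^2$ and centered $f_1,f_2\in L^2(\nu)$, put
\[
Q_s(K;f_1,f_2)=\frac1N\sum_{x\ne y}K(x_s,y_s)\,f_1(x)f_2(y).
\]
By \eqref{static} and the convergence of Riemann sums,
\begin{equation}\label{Q}
\limsup_{N\to\infty}\tn{Q(K;f_1,f_2)}_T\le\sqrt2\,T\,\|K\|_{L^2(\T^2)}\|f_1\|\,\|f_2\| .
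\end{equation}

\begin{lem}\label{project}
Suppose that $s\mapsto K(x_s,y_s)$ is $C^1$ for all $x,y$. If $f_1$ or $f_2$ is orthogonal to $\xi^1,\dots,\xi^n$, then $\tn{Q(K;f_1,f_2)}_T\to0$ as $N\to\infty$.
\end{lem}

\begin{proof}
By symmetry, assume that $f_1$ is the orthogonal one. Consider the functions $D_j^*w$, where $1\le j\le n$ and $w$ is centered and finitely supported. A function $\phi\in L^2(\nu)$ is orthogonal to all of them if and only if every $D_j\phi$ is constant, that is, $\phi$ is affine. So they span a dense subspace of $\{1,\xi^1,\dots,\xi^n\}^\perp$. By \eqref{Q}, we may assume that $f_1=D_j^*w$.

Let $\ell=\lfloor\sqrt N\rfloor$, and let $\rho$ be uniform on $\{1,\dots,\ell\}$. By \eqref{static}, the pairs with $|x-y|\le\ell$ contribute to $Q_s$ a term of squared norm $O(\ell/N)$. The other pairs contribute $\sum_xF_x\,(D_j^*w)(x)$, where
\[
F_x=\frac1N\sum_{y:\,|y-x|>\ell}K(x_s,y_s)f_2(y),\qquad \|F_x\|^2\le C/N .
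\]
Apply Lemma \ref{move}. As $w$ is bounded, the triangle inequality gives $\|U_z\|^2\le C\ell^2/N$. By Lemma \ref{KV}, we may replace the sum by $\sum_xF_x\,w(x)\gamma_j^\rho(x)$, with an error whose squared $\tn\cdot_T$ norm is $O(\ell^2/N^2)$.

This last sum has at most $N^2\ell$ terms. Each is a product of three centered variables at distinct sites, with a coefficient $O(1/(N\ell))$. By \eqref{static}, its squared norm is $O(1/\ell)$. All three bounds tend to zero.
\end{proof}

\subsection{Proof of the Boltzmann-Gibbs principle}

\emph{Step 1: the replacement.} Let
\[
J_s=\sum_xH'(x_s)V(x),\qquad J^\rho_s=\sum_j\sum_xH'(x_s)\,\tau_j(x)\,\gamma_j^\rho(x),
\]
so that $\B^{i,N}_t(H)=2\int_0^tJ_s(\alpha_s)\,ds$. Use \eqref{div}, and apply Lemma \ref{move} for each $j$ with $w=\tau_j$ and $F_x=H'(x_s)$. Now $U_z$ is a sum of at most $2\ell+1$ independent centered variables, so $\|U_z\|^2\le C\ell$. Lemma \ref{KV} gives, for every $t>0$,
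\begin{equation}\label{key}
\tn{J-J^\rho}_t^2\le C\,t\,\ell/N .
\end{equation}

\emph{Step 2: proof of {\rm(a)}.} A time shift only changes $\theta_N$, so we may take $s=0$. By subdividing, we may also take $t\le1/25$. If $t\le N^{-2}$, the bound $\|J_s\|^2\le CN$ gives $\tn J_t^2\le Ct^2N\le Ct^{3/2}$. Otherwise, let $\ell=\lceil N\sqrt t\,\rceil<N/2$, and let $\rho$ be uniform on $\{1,\dots,\ell\}$. Then $\|J^\rho_s\|^2\le CN/\ell$ by \eqref{static}, and \eqref{key} gives
\[
\tn J_t^2\le C\,(t\ell/N+t^2N/\ell)\le Ct^{3/2}.
\]

\emph{Step 3: passing to the densities.} Fix $\ve<1/4$. The function $R=\iota_\ve*\iota_\ve$ is a continuous probability density supported in $[-2\ve,2\ve]$, with $\|R\|_{L^2(\T)}\le\ve^{-1/2}$. Take $\ell=\lfloor2\ve N\rfloor$ and $\rho(r)=c_NN^{-1}R(r/N)$ for $1\le|r|\le\ell$. The normalizing constant $c_N$ tends to $1$. Then
\[
J^\rho_s=c_N\sum_jQ_s(K;\tau_j,\gamma_j),\qquad K(v,v')=H'(v)R(v'-v),
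\]
and $K(x_s,y_s)$ is smooth in $s$.

By \eqref{ibp}, $E[\gamma_j\xi^l]=\delta_{jl}$. So the orthogonal projections of $\gamma_j$ and $\tau_j$ on the span of $\xi^1,\dots,\xi^n$ are $\xi^j/\chi_j$ and $\sum_lE[\tau_j\xi^l]\xi^l/\chi_l$. Put $b_{jl}=E[\tau_j\xi^l]/(\chi_j\chi_l)$. Lemma \ref{project} and \eqref{key} yield
\begin{equation}\label{almost}
\limsup_{N\to\infty}\tn{\,J-\textstyle\sum_{j,l}b_{jl}\,Q(K;\xi^l,\xi^j)\,}_T^2\le C\ve .
\end{equation}

\emph{Step 4: proof of {\rm(b)}.} For $G\in L^2(\T)$, define the symmetric kernel
\[
K_G(v,v')=\int_\T H'(u)\,G(v-u)\,G(v'-u)\,du .
\]
Since $|H'(u)-H'(v)|\le C\ve$ for $|u-v|\le\ve$, we have $|K_{\iota_\ve}-K|(v,v')\le C\ve R(v'-v)$. By Minkowski's inequality,
\[
\|K_{G_\ve}-K_{\iota_\ve}\|_{L^2(\T^2)}\le C\big(\|G_\ve\|_{L^2(\T)}+\|\iota_\ve\|_{L^2(\T)}\big)\|G_\ve-\iota_\ve\|_{L^2(\T)}\le C\delta_\ve^{1/2}.
\]
Hence $\|K_{G_\ve}-K\|^2_{L^2(\T^2)}\le C(\ve+\delta_\ve)$. By \eqref{Q}, we may replace $K$ by $K_{G_\ve}$ in \eqref{almost} at this cost. The new kernel is symmetric, and $b_{jl}+b_{lj}=\kappa_{jl}$ by \eqref{div}. Therefore
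\[
\limsup_{N\to\infty}\tn{\,2J-\textstyle\sum_{j,l}\kappa_{jl}\,Q(K_{G_\ve};\xi^j,\xi^l)\,}_T^2\le C(\ve+\delta_\ve).
\]

The sum over $j,l$ here is the integrand of $\A^{i,\ve}(H;\Y^N)$, except that it omits the diagonal terms
\[
\frac{\kappa_{jl}}N\sum_xK_{G_\ve}(x_s,x_s)\,\xi^j(x)\xi^l(x).
\]
For fixed $\ve$, these have variance $O(1/N)$. Their means tend to zero uniformly in $s$, because $\int_\T K_{G_\ve}(v,v)\,dv=\|G_\ve\|^2_{L^2(\T)}\int_\T H'=0$. This proves (b). \qed

\begin{rem}\label{rates}
Theorem \ref{main} also holds if (SG$_0$) is replaced by
\[
\liminf_{|\bk|\to\infty}\ \max_j\ g_j(\bk)/\varphi^j>1 .
\]
It suffices to obtain \eqref{weak} with $\tau_j\in L^2(\nu)$. For $\bk\ne\mathbf 0$, let $j(\bk)$ attain the maximum, and call $\bk^-=\bk-\be_{j(\bk)}$ the parent of $\bk$. This makes $\Z_+^n$ a tree rooted at $\mathbf 0$. Let $\mathcal T_\bk$ be the subtree with root $\bk$, and set
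\[
\tau_j(\bk-\be_j)=\frac{1_{\{j=j(\bk)\}}}{\nu(\bk^-)}\sum_{\bk'\in\mathcal T_\bk}V(\bk')\nu(\bk').
\]
Telescoping $\phi(\bk')-\phi(\mathbf 0)$ along the tree gives \eqref{weak}. For some $\beta<1$, we have $\nu(\bk)\le\beta\nu(\bk^-)$ for all but finitely many $\bk$. Also, $\mathcal T_\bk$ has at most $(d+1)^n$ points at depth $d$. So $\tau_j$ grows at most linearly, and belongs to $L^2(\nu)$.
\end{rem}

\section{Trilinear condition}\label{tri}

\begin{prop}\label{trilinear}
Under {\rm(FC)}, the hypotheses of Theorem \ref{unique} hold.
\end{prop}

\begin{proof}
The claims about $\lambda$ and $\Gamma$ were proved before \eqref{moments}. By \eqref{moments} and \eqref{ibp},
\[
\chi_j\chi_l\,\kappa^i_{jl}=\varphi^iE[D_i(\xi^j\xi^l)]-\lambda E[\xi^i\xi^j\xi^l]
=\varphi^i\delta_{ij}\delta_{il}-\lambda E[\xi^i\xi^j\xi^l].
\]
The right side is symmetric in $i,j,l$. Divide by $\sqrt{\chi_i\chi_j\chi_l}$.
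\end{proof}

\end{document}
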